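\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\mathrm i}
\newcommand{\df}{\,\mathrm d}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Gen}{\mathcal L}
\newcommand{\En}{\mathcal E}
\newcommand{\Fhat}{\hat F}
\newcommand{\norm}[1]{\Vert #1\Vert}
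\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\cadlag}{c\`adl\`ag}

\begin{document}

\title[Stochastic NLS on four-dimensional manifolds]
{Pathwise uniqueness and global well-posedness for the stochastic nonlinear
Schr\"odinger equation on four-dimensional compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the nonlinear Schr\"odinger equation with multiplicative L\'evy
noise in the Marcus form is globally well-posed in $H^1$ on every compact
four-dimensional Riemannian manifold without boundary. The result covers all
mass-subcritical powers of either sign, the defocusing mass-critical
nonlinearity $|u|u$, and the focusing one for small mass. Uniqueness holds
among all solutions that are bounded in $H^1$. To our knowledge, the theorem is
new also without noise: no superlinear power was known to be well-posed in the
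energy space on a general four-manifold. The proof is based on a correction of
the $L^2$-distance between two solutions, built from the heat semigroup. The
correction gains one derivative, which is exactly the total loss in the
endpoint Strichartz estimates for the two factors of a quadratic term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a smooth compact Riemannian manifold of dimension four without
boundary and let $A=-\Delta$ be its Laplace--Beltrami operator. The subject of
this article is the Cauchy problem
\begin{equation}\label{Problem}
\left\{
\begin{aligned}
\mathrm du(t)&=-\im\big(Au(t)+F(u(t))\big)\df t
 -\im\sum_{m=1}^N B_mu(t)\diamond\mathrm dL_m(t),\qquad t>0,\\
u(0)&=\xi\in H^1(M).
\end{aligned}\right.
\end{equation}
The nonlinearity is gauge invariant and grows at most quadratically. The model
cases are
\begin{itemize}
\item the defocusing powers $F(u)=|u|^{\alpha-1}u$ with $1<\alpha\le2$,
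\item the focusing powers $F(u)=-|u|^{\alpha-1}u$ with $1<\alpha\le2$.
\end{itemize}
In dimension four, $\alpha=2$ is the mass-critical exponent. The noise is given
by an $\R^N$-valued L\'evy process $L$ and bounded self-adjoint operators $B_m$
on $L^2(M)$ which are also bounded on $H^1(M)$. They need not commute, and they
may vanish. The symbol $\diamond$ denotes the Marcus product.

Let us review what is known. Brze\'zniak, Hornung and Manna \cite{BHM}
constructed martingale solutions of \eqref{Problem} for pure jump noise on
compact manifolds of any dimension $d$. They treat all energy-subcritical
defocusing powers and the focusing powers $\alpha<1+4/d$. Their work follows
that of Brze\'zniak, Hornung and Weis \cite{BHW1} on Gaussian noise. Both
constructions use compactness, so they give neither uniqueness nor strong
continuity properties in $H^1$. For Gaussian noise, pathwise uniqueness was
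proved for $d=2$ in \cite{BM,BHW1}, and for $d=3$, $\alpha\le3$ in \cite{BHW2}.
For jump noise, uniqueness is known in Euclidean space, see
\cite{dBHO,BLZ,LXYZ}, and for additive noise on the three-dimensional torus,
see \cite{LX}.

The restriction to $d\le3$ on general manifolds comes from the deterministic
theory. By the Strichartz estimates of Burq, G\'erard and Tzvetkov
\cite{BGT04}, an energy solution of the cubic equation on a three-manifold just
misses $L^2_tL^\infty_x$, and an argument of Yudovich type gives uniqueness.
For $d=4$, the same estimates only reach $L^2_tL^8_x$. They yield local
well-posedness in $H^s$ for $s>3/2$, and this argument does not improve when
the power is lowered, see the discussion in \cite{GP}. The $H^1$-theory for
$d\ge4$ is stated as an open problem in the introduction of \cite{BGT05}.
G\'erard and Pierfelice \cite{GP} solved it on general four-manifolds for the
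smoothed nonlinearities $((1-\Delta)^{-\gamma}|u|^2)u$ with $\gamma>1/2$, and
they treated quadratic polynomials for zonal data on $S^4$. Much more is known
on flat tori, see e.g. \cite{HTT,KK}, where the spectrum and the eigenfunctions
are explicit. On $S^6$, in contrast, uniform well-posedness in $H^1$ fails even
for $\alpha$ close to $1$, see \cite{BGT02}. We are not aware of an earlier
uniqueness result in $H^1$ for a superlinear power on a general four-manifold,
with or without noise.

Our aim is to prove such a result. We do not try to bound the solutions in
$L^\infty(M)$. The starting point is that, by gauge invariance, the difference
$w=u-v$ of two solutions formally satisfies
\begin{equation}\label{IntroMass}
\frac{\mathrm d}{\mathrm dt}\norm{w}_{L^2}^2
=-2\Imag\int_0^1\!\!\int_M G(v+\rho w)\,w^2\df x\df\rho,
\qquad G:=\overline{\partial F/\partial\bar z}.
\end{equation}
The integrand contains $w^2$ rather than $|w|^2$, and $w^2$ oscillates in time.
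The heat semigroup gives a way to use this on an arbitrary manifold: if
$\im\partial_tw=Aw$, then
$\partial_t(e^{-sA}w)^2=\im\,\partial_s(e^{-sA}w)^2$. We therefore correct
$\norm{w}_{L^2}^2$ by terms of the form
\begin{equation}\label{IntroPhi}
\int_0^\sigma\!\!\int_M g(e^{-sA}z)\,(e^{-sA}w)^2\df x\df s,\qquad z=v+\rho w,
\end{equation}
where $g$ is the unbounded part of $G$. After an integration by parts in $s$,
the time derivative of \eqref{IntroPhi} cancels the contribution of $g$ to
\eqref{IntroMass}. The worst remaining term is bounded by a multiple of
$\norm{z}_{H^1}\norm{w}_X^2$, where
\begin{equation}\label{DefX}
\norm{w}_X^2:=\int_0^1 s^{-1/2}\,\norm{e^{-sA}w}_{L^4}^2\df s .
\end{equation}
This is a norm of the Besov space $B^{-1/2}_{4,2}(M)$. The endpoint estimate of
\cite{BGT04} loses half a derivative, so it controls $w$ in $L^2_tX$ by
$\norm{w}_{L^2_{t,x}}$, and the Gronwall Lemma applies. The noise causes little
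difficulty, because the functional \eqref{IntroPhi} has two derivatives on
$H^1\times L^2$ and they obey bounds of the right order in $w$.

The general ideas behind this argument are well established. Normal forms for
dispersive equations go back to Shatah \cite{Shatah}. Their use as corrections
of an energy appears e.g. in \cite{CKSTT,HITW}, and on compact manifolds in
\cite{PTV}. Energy estimates were combined with dispersive estimates on
frequency dependent time intervals in \cite{KT,IKT}. The contribution of the
present article is the functional \eqref{IntroPhi} and the observation that it
closes the estimate for differences in dimension four. It leads to the
following result. Solutions and admissible masses are defined in
Section~\ref{SecFramework}.

\begin{theorem}\label{MainTheorem}
Let $M$ be a smooth compact four-dimensional Riemannian manifold without
boundary. Let $F$ satisfy Assumption~\ref{AssF} and let the noise satisfy
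Assumption~\ref{AssNoise}.
\begin{itemize}
\item[a)] Let $\tau$ be a stopping time and let $u,v$ be solutions of
\eqref{Problem} on $[0,\tau]$. If $u(0)=v(0)$, then $u$ and $v$ are
indistinguishable. If both are bounded by a constant $R$ in $H^1(M)$, then
\begin{equation}\label{MainStability}
\E\sup_{r\le t\wedge\tau}\norm{u(r)-v(r)}_{L^2}^2
\le C_Re^{C_Rt}\,\E\norm{u(0)-v(0)}_{L^2}^2,\qquad t\ge0 .
\end{equation}
\item[b)] Let $\mu$ be an admissible mass and let $\xi\in H^1(M)$ with
$\norm{\xi}_{L^2}\le\mu$. Then \eqref{Problem} has a global solution $u$. It is
adapted to the augmented filtration of $L$, and its law does not depend on the
stochastic basis. Its paths are \cadlag\ in $H^1(M)$ and satisfy
$\norm{u(t)}_{L^2}=\norm{\xi}_{L^2}$ and the energy balance
\eqref{EnergyBalance}. Moreover, $\E\sup_{t\le T}\norm{u(t)}_{H^1}^4<\infty$
for all $T>0$.
\item[c)] If $\xi^n\to\xi$ in $H^1(M)$ and $\norm{\xi^n}_{L^2}\le\mu$, then the
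corresponding solutions satisfy $\sup_{t\le T}\norm{u^n(t)-u(t)}_{H^1}\to0$ in
probability for all $T>0$.
\end{itemize}
\end{theorem}

For the model nonlinearities every mass is admissible, except for $F(u)=-|u|u$,
where small masses are. In particular, on four-manifolds the martingale
solutions of \cite{BHM} are unique and strong in the whole focusing range of
that paper, and in the defocusing range up to $\alpha=2$. Jumps of arbitrary
size, which were left aside in \cite{BHM}, are included in
Corollary~\ref{CorLevy}. The deterministic case is
Corollary~\ref{CorDeterministic}.

We do not treat the defocusing powers $2<\alpha<3$ or the dimension five, and
we do not claim that the continuity in c) is uniform on bounded sets. In
dimensions $d\ge6$, the estimate \eqref{MainStability} is false for every
subcritical power.

The plan of the article is the following. Section~\ref{SecFramework} contains
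the assumptions and Section~\ref{SecExamples} the special cases. In
Section~\ref{SecStrichartz}, we estimate the norm \eqref{DefX} for a linear
stochastic equation. The core of the proof is Section~\ref{SecStability}, which
gives part a). Sections~\ref{SecConstruction} and \ref{SecEnergy} prove parts
b) and c). The appendix contains the counterexample for $d\ge6$.

\section{General Framework and Assumptions}\label{SecFramework}

We write $\norm{\cdot}_p$ for the norm of $L^p=L^p(M;\C)$ and set
$\norm{f}_{H^k}=\norm{(1+A)^{k/2}f}_2$. The bracket
$\dual{f}{h}=\int_Mf\bar h\df x$ denotes both the inner product of $L^2$ and
the duality between $H^{-1}$ and $H^1$. Derivatives of nonlinear maps are taken
in the real sense. Constants $C$ may depend on $M$, $F$ and the noise, and
constants $C_R$ also on $R$. Since $\dim M=4$, we have
\begin{equation}\label{Sobolev}
H^1\hookrightarrow L^4,\qquad L^{4/3}\hookrightarrow H^{-1}.
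\end{equation}
\emph{The subscripts $s$, $\varepsilon$ and $\sigma$ on a function on $M$
always denote the heat flow}, i.e. $f_s:=e^{-sA}f$. The operators $e^{-sA}$ are
contractions on each $H^k$, and the spectral theorem gives, for $0<s\le1$,
\begin{equation}\label{Heat}
\begin{gathered}
\norm{f_s}_{H^{k+1}}\le Cs^{-1/2}\norm{f}_{H^k},\qquad
\norm{f-f_s}_{H^k}\le s^{1/2}\norm{f}_{H^{k+1}},\\
\int_0^1\norm{f_s}_{H^{k+1}}^2\df s\le C\norm{f}_{H^k}^2 .
\end{gathered}
\end{equation}

\begin{assumption}\label{AssF}
The function $F\in C^1(\C;\C)$ has the form $F(z)=\beta(|z|)z$ with a
real-valued function $\beta$. It is of class $C^3$ on $\{|z|>1\}$, and there
$|D^jF(z)|\le C|z|^{2-j}$ for $j=0,\dots,3$.
\end{assumption}

Hence $|F(z)-F(z')|\le C(1+|z|+|z'|)|z-z'|$. If $u,v$ are bounded by $R$ in
$H^1$, then H\"older's inequality and \eqref{Sobolev} yield
\begin{equation}\label{FBounds}
\norm{F(u)-F(v)}_2\le C_R\norm{u-v}_{H^1},\qquad
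\norm{F(u)-F(v)}_{H^{-1}}\le C_R\norm{u-v}_2 .
\end{equation}
In particular, $\norm{F(u)}_2\le C_R$. We fix a radial cut-off function
$\chi\in C_c^\infty(\C;\R)$ with $\chi=1$ on $\{|z|\le2\}$. The potential
energy and the energy are
\[
\Fhat(u):=\int_M\int_0^{|u(x)|}\beta(r)r\df r\df x,\qquad
\En(u):=\frac12\norm{\nabla u}_2^2+\Fhat(u).
\]
The functional $\Fhat$ is of class $C^2$ on $L^3$, with
$D\Fhat(u)[h]=\Real\dual{F(u)}{h}$.

\begin{definition}\label{DefAdmissible}
A number $\mu>0$ is an \emph{admissible mass} if there are $c\in(0,\frac12]$
and $C>0$ such that $\En(u)\ge c\norm{\nabla u}_2^2-C$ for all $u\in H^1$ with
$\norm{u}_2\le\mu$.
\end{definition}

\begin{assumption}\label{AssNoise}
\begin{itemize}
\item[i)] The stochastic basis
$(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\Prob)$ satisfies the usual
conditions. It carries an $N$-dimensional $(\mathcal F_t)$-Wiener process $W$
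and an $(\mathcal F_t)$-Poisson random measure $\eta$ with compensator
$\mathrm dt\otimes\nu$. The measure $\nu$ is concentrated on
$\{l\in\R^N:0<|l|\le1\}$, and $\int|l|^2\nu(\mathrm dl)<\infty$. With
$\tilde\eta=\eta-\mathrm dt\otimes\nu$ and vectors $b,a_1,\dots,a_N\in\R^N$,
\[
L(t)=bt+\sum_{k=1}^Na_kW_k(t)+\int_0^t\!\!\int l\,\tilde\eta(\mathrm dr,\mathrm dl).
\]
\item[ii)] The operators $B_1,\dots,B_N$ are bounded and self-adjoint on $L^2$
and restrict to bounded operators on $H^1$.
\end{itemize}
\end{assumption}

\subsection{The Marcus equation}
For $l\in\R^N$, let $\B(l)=\sum_ml_mB_m$ and $U(l)=e^{-\im\B(l)}$. The operator
$U(l)$ is unitary on $L^2$ and bounded on $H^1$. In the operator norm of either
space,
\begin{equation}\label{UBounds}
\norm{\partial_r^jU(rl)}\le C|l|^j,\qquad j=0,1,2,\quad r\in[0,1],\quad|l|\le1 .
\end{equation}
Therefore
\[
\K:=-\im\B(b)-\frac12\sum_k\B(a_k)^2+\int\big(U(l)-1+\im\B(l)\big)\nu(\mathrm dl)
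\]
is bounded on $L^2$ and on $H^1$. For an adapted process $u$ with \cadlag\
paths in $L^2$, we set
\[
\M^u(t):=-\im\sum_k\int_0^t\B(a_k)u(r)\df W_k(r)
+\int_0^t\!\!\int\big(U(l)-1\big)u(r-)\,\tilde\eta(\mathrm dr,\mathrm dl).
\]
For every stopping time $\tau$, the It\^o isometry and \eqref{UBounds} give
\begin{equation}\label{Isometry}
\E\norm{\M^u(t\wedge\tau)}_{H^k}^2\le C\,\E\int_0^{t\wedge\tau}\norm{u}_{H^k}^2\df r,
\qquad k=0,1 .
\end{equation}

\begin{definition}\label{DefSolution}
Let $\tau$ be a stopping time. An adapted process $u$ is a \emph{solution} of
\eqref{Problem} on $[0,\tau]$ if almost every path is \cadlag\ in $L^2$, is
bounded in $H^1$ on $[0,T\wedge\tau]$ for all $T>0$, and satisfies
\begin{equation}\label{IntegralForm}
u(t)=u(0)-\im\int_0^t\big(Au+F(u)\big)\df r+\int_0^t\K u\df r+\M^u(t)
\end{equation}
in $H^{-1}$ for all finite $t\le\tau$. The solution is \emph{global} if
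$\tau=\infty$. If $F(u)$ is replaced by $F(u)+e$, with a progressively
measurable $L^2$-valued process $e$ whose paths are locally bounded, we speak
of a \emph{solution with error $e$}.
\end{definition}

\begin{remark}\label{RemStopping}
a) For $b=a_1=\dots=a_N=0$, \eqref{IntegralForm} is the equation studied in
\cite{BHM}. The paths of the martingale solutions defined there are \cadlag\ in
$H^{-1}$ and bounded in $H^1$. By interpolation, they are \cadlag\ in $L^2$, so
Definition~\ref{DefSolution} applies to them.

b) Let $u$ be a solution, possibly with error, and let $\norm{u(0)}_{H^1}\le R$.
Closed balls of $H^1$ are closed in $L^2$, so
\[
\tau_R(u):=\inf\{t:\norm{u(t)}_{H^1}>R\},\qquad\inf\emptyset=\infty,
\]
is a stopping time. Almost surely, $\tau_R(u)\to\infty$ as $R\to\infty$. Every
jump has the form $u(t)=U(l)u(t-)$ with $|l|\le1$. Hence
$\norm{u(t)}_{H^1}\le CR$ up to and including $t=\tau_R(u)$.

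c) If $u$ is a solution and $\Gamma\in\mathcal F_0$, then $\mathbf 1_\Gamma u$
is a solution, since $F(0)=0$. Pathwise statements can thus be reduced to
initial values that are bounded in $H^1$.
\end{remark}

\subsection{The It\^o formula}
Let $\Psi$ be a real $C^2$-functional on $H^1$ or on $H^1\times H^1$, where
$U(l)$ acts on each component. With $\psi^x(l):=\Psi(U(l)x)$, we define
\[
\Gen\Psi(x):=b\cdot\nabla\psi^x(0)+\frac12\sum_kD^2\psi^x(0)[a_k,a_k]
+\int\big(\psi^x(l)-\psi^x(0)-l\cdot\nabla\psi^x(0)\big)\nu(\mathrm dl).
\]
For a solution $x$, or a pair $x$ of solutions, we define the local martingale
\[
\Nn^\Psi(t):=\sum_k\int_0^ta_k\cdot\nabla\psi^{x(r)}(0)\df W_k(r)
+\int_0^t\!\!\int\big(\psi^{x(r-)}(l)-\psi^{x(r-)}(0)\big)\tilde\eta(\mathrm dr,\mathrm dl).
\]
Suppose that
\begin{equation}\label{ThetaCondition}
|\partial_r^j\Psi(U(rl)x)|\le\Theta(x)|l|^j,\qquad j=1,2,\quad r\in[0,1],\quad|l|\le1 .
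\end{equation}
Then Taylor's formula shows that $\Gen\Psi$ and the predictable quadratic
variation of $\Nn^\Psi$ satisfy
\begin{equation}\label{ThetaBounds}
|\Gen\Psi(x)|\le C\Theta(x),\qquad
\langle\Nn^\Psi\rangle(t)\le C\int_0^t\Theta(x(r))^2\df r .
\end{equation}

We call $\Psi$ \emph{regular} if it extends to a $C^2$-functional on $H^{-1}$,
respectively $H^{-1}\times H^{-1}$, whose derivatives up to order two are
uniformly continuous on bounded sets. Solutions are semimartingales in
$H^{-1}$. For regular $\Psi$, the It\^o formula in Hilbert spaces
\cite[Section~27]{Metivier} thus takes the form
\begin{equation}\label{Ito}
\Psi(x(t))=\Psi(x(0))+\int_0^t\Big(D\Psi(x)\big[-\im(Ax+F(x)+e)\big]
+\Gen\Psi(x)\Big)\df r+\Nn^\Psi(t),
\end{equation}
compare \cite[Appendix~B]{BHM}. Here $e$ is the error, and $A$ and $F$ act on
each component. For fixed $\varepsilon>0$, the operators $e^{-sA}$ with
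$\varepsilon\le s\le1$ are uniformly bounded from $H^{-1}$ to $C^1(M)$. This is
the reason why the functionals to which we apply \eqref{Ito} are regular.

\section{Examples}\label{SecExamples}

We now record three consequences of Theorem~\ref{MainTheorem} and its proof.

\begin{corollary}\label{CorPowers}
Let $L$ be as in Assumption~\ref{AssNoise} and let $B_mu=V_mu$ with real-valued
$V_m\in W^{1,4}(M)\cap L^\infty(M)$. Then all assertions of
Theorem~\ref{MainTheorem} hold in each of the following cases:
\begin{itemize}
\item[i)] $F(u)=|u|^{\alpha-1}u$ with $1<\alpha\le2$ and any $\mu>0$;
\item[ii)] $F(u)=-|u|^{\alpha-1}u$ with $1<\alpha<2$ and any $\mu>0$;
\item[iii)] $F(u)=-|u|u$ and sufficiently small $\mu>0$.
\end{itemize}
\end{corollary}

\begin{proof}
The operators $B_m$ are bounded on $H^1$ by \eqref{Sobolev}, and
Assumption~\ref{AssF} is clear. In case i), we have $\Fhat\ge0$. In the other
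cases, admissibility follows from
\[
\norm{u}_3^3\le\norm{u}_2\norm{u}_4^2\le C\mu\norm{u}_{H^1}^2 .
\]
In case ii), one also uses that $|z|^{\alpha+1}\le\kappa|z|^3+C_\kappa$ for
every $\kappa>0$.
\end{proof}

For a general L\'evy process, $\nu$ may charge $\{|l|>1\}$. Then the integrals
in $\K$ and $\M^u$ are taken over $\{|l|\le1\}$, and the term
$\int_0^t\int_{|l|>1}(U(l)-1)u(r-)\,\eta(\mathrm dr,\mathrm dl)$ is added to
\eqref{IntegralForm}.

\begin{corollary}\label{CorLevy}
Let $F$, $B_m$, $\mu$ and $\xi$ be as in Theorem~\ref{MainTheorem}, and let $L$
be an arbitrary $\R^N$-valued L\'evy process. Then \eqref{Problem} has a
pathwise unique global solution. It is \cadlag\ in $H^1$ and its $L^2$-norm is
constant.
\end{corollary}

\begin{proof}
Let $T_0=0$ and let $T_1<T_2<\dots$ be the times of the jumps $l_k$ with
$|l_k|>1$. They do not accumulate, and no small jump occurs at these times.
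Given $u(T_k)$, we solve \eqref{IntegralForm} with the noise and the filtration
shifted by $T_k$. This is possible since Propositions~\ref{PropExistence} and
\ref{PropEnergy} allow random initial values. We use this solution on
$[T_k,T_{k+1})$ and set $u(T_{k+1})=U(l_{k+1})u(T_{k+1}-)$. The new value lies
in $H^1$ and has the same $L^2$-norm, so the procedure can be iterated.
Uniqueness follows by applying Theorem~\ref{MainTheorem}~a) successively on
these intervals.
\end{proof}

\begin{corollary}\label{CorDeterministic}
Let $F$ satisfy Assumption~\ref{AssF} and let $\mu$ be admissible. For
$\xi\in H^1$ with $\norm{\xi}_2\le\mu$, the problem
\[
\im\partial_tu+\Delta u=F(u),\qquad u(0)=\xi,
\]
has exactly one distributional solution in $L^\infty_{\mathrm{loc}}(\R;H^1)$.
It belongs to $C(\R;H^1)$, conserves mass and energy, and depends continuously
on $\xi$ in $C([-T,T];H^1)$ for all $T>0$. If $u,v$ are two such solutions with
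initial values bounded by $R$ in $H^1$, then
\begin{equation}\label{DetLipschitz}
\norm{u(t)-v(t)}_2\le Ce^{C|t|}\norm{u(0)-v(0)}_2,\qquad C=C(R,\mu).
\end{equation}
If in addition $\xi\in H^2$, then
$\norm{u(t)}_{H^2}\le Ce^{C|t|}(1+\norm{\xi}_{H^2})$ for all $t\in\R$.
\end{corollary}

\begin{proof}
A distributional solution in $L^\infty_{\mathrm{loc}}(\R;H^1)$ is locally
Lipschitz in $H^{-1}$, hence continuous in $L^2$. So we can apply
Theorem~\ref{MainTheorem} with $B_m=0$, and pass to negative times via
$\bar u(-t)$. Conservation of energy bounds $u$ in $H^1$ uniformly in time, so
\eqref{MainStability} gives \eqref{DetLipschitz}.

If $\xi\in H^2$, Duhamel's formula yields
$\norm{u(h)-\xi}_2\le|h|(\norm{A\xi}_2+C)$. We apply \eqref{DetLipschitz} to
$u$ and $u(\cdot+h)$, divide by $|h|$ and let $h\to0$. Since
$u\in C^1(\R;H^{-1})$, we get
$\norm{\partial_tu(t)}_2\le Ce^{C|t|}(1+\norm{\xi}_{H^2})$ for all $t$. The last
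claim follows from $Au=\im\partial_tu-F(u)$.
\end{proof}

\section{A Strichartz Estimate for the Linear Stochastic Equation}
\label{SecStrichartz}

The only dispersive information we need is the following result of Burq,
G\'erard and Tzvetkov \cite[Proposition~2.9]{BGT04}. We state it for the pair
$(2,4)$, which is the Keel--Tao endpoint \cite{KeelTao} in dimension four.

\begin{proposition}\label{PropBGT}
For $\varphi\in C_c^\infty(\R)$, there are $c,C>0$ such that
\[
\Big(\int_J\norm{e^{-\im tA}\varphi(h^2A)f}_4^2\df t\Big)^{1/2}\le C\norm{f}_2
\]
for all $h\in(0,1]$, all intervals $J$ with $|J|\le ch$ and all $f\in L^2$.
\end{proposition}

For $K\in\{1,2,4,\dots\}$, let $P_K$ be the spectral projection of
$(1+A)^{1/2}$ onto $[K,2K)$. It has finite rank. We take $h=1/K$ and
$\varphi=1$ on $[0,4]$, and split $J$ into a bounded number of pieces. Since
$\norm{e^{-sA}P_Kf}_2\le e^{1-sK^2}\norm{P_Kf}_2$ for $0<s\le1$, we obtain
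\begin{equation}\label{WindowStrichartz}
\int_J\norm{e^{-sA}e^{-\im tA}P_Kf}_4^2\df t\le Ce^{-2sK^2}\norm{P_Kf}_2^2,
\qquad|J|\le\frac2K,\quad0<s\le1 .
\end{equation}
In the next Lemma, we sum this estimate over short intervals, as is done in
\cite{BGT04} for the deterministic equation. For the martingale part, the
Sobolev embedding is sufficient.

\begin{lemma}\label{LemmaLinear}
Let $\tau$ be a stopping time. Let $y$ and $h$ be progressively measurable
processes with values in $L^2$ and $H^{-1}$, and let $\M$ be a square
integrable $L^2$-valued \cadlag\ martingale with $\M(0)=0$. Suppose that
\[
y(r)=y(0)+\int_0^r(-\im Ay+h)\df r'+\M(r),\qquad r\le\tau,
\]
holds in $H^{-2}$. Then, with a constant $C$ depending only on $M$, we have for
all $t>0$
\begin{align*}
\E\int_0^{t\wedge\tau}\norm{y}_X^2\df r\le C\Big(&\E\norm{y(0)}_2^2
+\int_0^t\E\norm{y(r\wedge\tau)}_2^2\df r\\
&+\E\int_0^{t\wedge\tau}\norm{h}_{H^{-1}}^2\df r+\E\norm{\M(t\wedge\tau)}_2^2\Big).
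\end{align*}
\end{lemma}

\begin{proof}
We replace $h$ by $\mathbf 1_{[0,\tau]}h$, $\M$ by $\M(\cdot\wedge\tau)$, and
$y(r)$ by $e^{-\im(r-\tau)A}y(\tau)$ for $r>\tau$. This reduces the claim to
$\tau=\infty$. We set
\[
c_K^2:=\E\norm{P_Ky(0)}_2^2+\E\int_0^t\big(\norm{P_Ky}_2^2
+K^{-2}\norm{P_Kh}_2^2\big)\df r+\E\norm{P_K\M(t)}_2^2 .
\]
It suffices to bound the left-hand side by $C\sum_Kc_K^2$.

\emph{Step 1.} Fix $K$ and let $I_j=[\frac jK,\frac{j+1}K]\cap[0,t]$ for
integers $0\le j<Kt$. Put $r_0=0$. For $j\ge1$, choose a deterministic time
$r_j\in I_{j-1}$ with
\[
\E\norm{P_Ky(r_j)}_2^2\le K\int_{I_{j-1}}\E\norm{P_Ky}_2^2\df r .
\]
Let $r_j'=\max I_j$. The intervals $J_j=[r_j,r_j']$ have length at most $2/K$,
and almost every point lies in at most two of them. For $r\in I_j$, Duhamel's
formula in the range of $P_K$ reads
\[
P_Ky(r)=e^{-\im(r-r_j)A}P_Ky(r_j)+\int_{r_j}^re^{-\im(r-r')A}P_Kh(r')\df r'
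+\int_{r_j}^re^{-\im(r-r')A}\df P_K\M(r').
\]
We apply $e^{-sA}$ and estimate the three terms in $L^2(\Omega\times I_j;L^4)$.
For the first one, we use \eqref{WindowStrichartz}. For the second one, we use
Minkowski's inequality, \eqref{WindowStrichartz} and
\[
\Big(\int_{J_j}\norm{P_Kh}_2\df r\Big)^2\le\frac2K\int_{J_j}\norm{P_Kh}_2^2\df r .
\]
For the third one, we use $\norm{P_Kf}_4\le CK\norm{P_Kf}_2$, the It\^o isometry
for fixed $r$, and $|I_j|\le1/K$. The result is
\begin{align*}
\E\int_{I_j}\norm{e^{-sA}P_Ky}_4^2\df r\le Ce^{-2sK^2}\Big(&\E\norm{P_Ky(r_j)}_2^2
+\frac1K\,\E\int_{J_j}\norm{P_Kh}_2^2\df r\\
&+K\,\E\norm{P_K\M(r_j')-P_K\M(r_j)}_2^2\Big).
\end{align*}
We sum over $j$. By the choice of $r_j$ and the orthogonality of martingale
increments,
\begin{equation}\label{OneBlock}
\E\int_0^t\norm{e^{-sA}P_Ky}_4^2\df r\le CKe^{-2sK^2}c_K^2 .
\end{equation}

\emph{Step 2.} By \eqref{OneBlock} and the triangle inequality in
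$L^2(\Omega\times(0,t);L^4)$,
\begin{align*}
\E\int_0^t\norm{y}_X^2\df r
&\le C\int_0^1s^{-1/2}\Big(\sum_KK^{1/2}e^{-sK^2}c_K\Big)^2\df s\\
&\le C\sum_{K,K'}\frac{(KK')^{1/2}}{(K^2+K'^2)^{1/2}}\,c_Kc_{K'}\le C\sum_Kc_K^2 .
\end{align*}
The last step is Schur's test, as the kernel is at most
$\min(K/K',K'/K)^{1/2}$.
\end{proof}

\section{Stability Estimates for the Difference of Two Solutions}
\label{SecStability}

Let $\partial$ and $\bar\partial$ be the Wirtinger derivatives. For $z\ne0$, we
have $\partial F(z)=\beta(|z|)+\frac12|z|\beta'(|z|)$. So $\partial F$ is
real-valued. We set
\[
G:=\overline{\bar\partial F},\qquad g:=(1-\chi)G .
\]
By Assumption~\ref{AssF}, $G-g$ is bounded, $g$ is of class $C^2$, and
\begin{equation}\label{gBounds}
|g(z)|\le C|z|,\qquad|Dg(z)|+|D^2g(z)|\le C .
\end{equation}
Let $u,v\in H^1$, $w=u-v$ and $z^\rho=v+\rho w$. Then
$F(u)-F(v)=\int_0^1(\partial F(z^\rho)w+\bar\partial F(z^\rho)\bar w)\df\rho$.
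Since $\partial F(z^\rho)|w|^2$ is real, we get
\begin{equation}\label{GaugeIdentity}
\Imag\dual{F(u)-F(v)}{w}=-\Imag\int_0^1\!\!\int_MG(z^\rho)\,w^2\df x\df\rho .
\end{equation}
For $0<\varepsilon<\sigma\le1$, we introduce the truncated version of
\eqref{IntroPhi},
\[
\Phi^\varepsilon(z,w):=\int_\varepsilon^\sigma\!\!\int_Mg(z_s)\,w_s^2\df x\df s .
\]
The constants in the following Lemma depend neither on $\varepsilon$ nor on
$\sigma$.

\begin{lemma}\label{LemmaPhi}
Let $z,w\in H^1$ with $\norm{z}_{H^1}\le R$.
\begin{itemize}
\item[a)] We have $|\Phi^\varepsilon(z,w)|\le C_R\,\sigma^{1/2}\norm{w}_2^2$.
\item[b)] If $\norm{f}_2\le R$ and $n\in H^{-1}$, then
\begin{multline*}
\Big|D\Phi^\varepsilon(z,w)\big[-\im(Az+f),-\im(Aw+n)\big]
+\im\int_Mg(z_\varepsilon)\,w_\varepsilon^2\df x\Big|\\
\le C_R\big(\norm{w}_X^2+\sigma^{-1/2}\norm{w}_2^2+\norm{w}_2\norm{n}_{H^{-1}}\big).
\end{multline*}
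\item[c)] For $j=1,2$, $r\in[0,1]$ and $|l|\le1$, we have
\[
\big|\partial_r^j\Phi^\varepsilon(U(rl)z,U(rl)w)\big|\le C_R|l|^j\norm{w}_2^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{Sobolev}, \eqref{Heat} and \eqref{gBounds},
\begin{equation}\label{BasicL4}
\norm{g(z_s)}_4\le CR,\qquad\norm{w_s}_4\le Cs^{-1/2}\norm{w}_2,\qquad
\int_0^1\norm{w_s}_4^2\df s\le C\norm{w}_2^2 .
\end{equation}

\emph{ad a).} H\"older's inequality gives
\begin{equation}\label{OneSlice}
\Big|\int_Mg(z_s)\,w_s^2\df x\Big|\le\norm{g(z_s)}_4\norm{w_s}_4\norm{w_s}_2
\le C_Rs^{-1/2}\norm{w}_2^2,
\end{equation}
and we integrate in $s$.

\emph{ad b).} The derivative in question equals
\[
\int_\varepsilon^\sigma\!\!\int_M\Big(Dg(z_s)[-\im Az_s-\im f_s]\,w_s^2
-2\im\,g(z_s)\,w_sAw_s-2\im\,g(z_s)\,w_sn_s\Big)\df x\df s .
\]
We have $-2w_sAw_s=\partial_s(w_s^2)$ and $\partial_sg(z_s)=-Dg(z_s)[Az_s]$.
After an integration by parts in $s$, the contribution of the middle term is
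\[
\im\int_Mg(z_\sigma)\,w_\sigma^2\df x-\im\int_Mg(z_\varepsilon)\,w_\varepsilon^2\df x
+\im\int_\varepsilon^\sigma\!\!\int_MDg(z_s)[Az_s]\,w_s^2\df x\df s .
\]
The boundary term at $\varepsilon$ cancels the integral on the left-hand side
of the claim. The boundary term at $\sigma$ is estimated by \eqref{OneSlice}.
Since $Dg$ is bounded and $\norm{Az_s}_2\le CRs^{-1/2}$, the terms containing
$Dg$ are at most
\[
C\int_0^1\big(\norm{Az_s}_2+\norm{f_s}_2\big)\norm{w_s}_4^2\df s
\le CR\int_0^1s^{-1/2}\norm{w_s}_4^2\df s=CR\norm{w}_X^2 .
\]
Finally, the Cauchy--Schwarz inequality in $s$, \eqref{BasicL4} and
\eqref{Heat} yield
\[
\int_0^1\norm{g(z_s)}_4\norm{w_s}_4\norm{n_s}_2\df s\le C_R\norm{w}_2\norm{n}_{H^{-1}} .
\]

\emph{ad c).} Let $z^{(k)}=\partial_r^kU(rl)z$ and
$w^{(k)}=\partial_r^kU(rl)w$ for $k=0,1,2$. By \eqref{UBounds},
\[
\norm{z^{(k)}}_{H^1}\le CR|l|^k,\qquad\norm{w^{(k)}}_2\le C|l|^k\norm{w}_2 .
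\]
By \eqref{gBounds}, the functions $\partial_r^kg(z^{(0)}_s)$ for $k=0,1,2$ are
bounded pointwise by multiples of $|z_s^{(0)}|$, $|z_s^{(1)}|$ and
$|z_s^{(2)}|+|z_s^{(1)}|^2$, respectively. In view of \eqref{Sobolev}, their
$L^2$-norms are at most $C_R|l|^k$. The Leibniz rule now bounds the $j$-th
derivative by
\[
C_R\sum_{k+k'+k''=j}|l|^k\int_0^1\norm{w_s^{(k')}}_4\norm{w_s^{(k'')}}_4\df s ,
\]
and the last estimate in \eqref{BasicL4} completes the proof.
\end{proof}

We can now prove the main estimate. We allow errors, because the estimate will
also be applied to approximate solutions.

\begin{proposition}\label{PropStability}
Let $u,v$ be solutions on $[0,\tau]$ with errors $e,e'$, and let
$\delta\in[0,1]$. Suppose that almost surely on $[0,\tau]$
\[
\norm{u}_{H^1},\ \norm{v}_{H^1},\ \norm{e}_2,\ \norm{e'}_2\le R,\qquad
\norm{e-e'}_{H^{-1}}\le\delta .
\]
Then $w=u-v$ satisfies
\[
\E\sup_{r\le t\wedge\tau}\norm{w(r)}_2^2\le C_Re^{C_Rt}\big(\E\norm{w(0)}_2^2+\delta\big),
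\qquad t\ge0 .
\]
\end{proposition}

\begin{proof}
Denote the left-hand side by $\phi(t)$. It is at most $4R^2$. We set
\[
n:=F(u)-F(v)+e-e',\qquad f^\rho:=\rho\,(F(u)+e)+(1-\rho)(F(v)+e').
\]
By \eqref{FBounds}, we have on $[0,\tau]$
\begin{equation}\label{nBounds}
\norm{z^\rho}_{H^1}\le R,\qquad\norm{f^\rho}_2+\norm{n}_2\le C_R,\qquad
\norm{n}_{H^{-1}}\le C_R\norm{w}_2+\delta .
\end{equation}

\emph{Step 1: The corrected distance.} Consider the regular functional
\[
\Psi^\varepsilon(u,v):=\norm{w_\varepsilon}_2^2
+2\Real\int_0^1\Phi^\varepsilon(z^\rho,w)\df\rho .
\]
By Lemma~\ref{LemmaPhi}~a), we can fix $\sigma=\sigma(R)$ such that the second
summand is at most $\frac12\norm{w}_2^2$ in modulus. Since
$0\le\norm{w}_2^2-\norm{w_\varepsilon}_2^2\le2\varepsilon\norm{w}_{H^1}^2$,
\begin{equation}\label{Equivalence}
\frac12\norm{w}_2^2-8R^2\varepsilon\le\Psi^\varepsilon(u,v)\le\frac32\norm{w}_2^2 .
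\end{equation}
We apply \eqref{Ito} to $\Psi^\varepsilon$ and estimate the resulting terms.

\emph{Step 2: The drift.} The direction
$\big(-\im(Au+F(u)+e),-\im(Av+F(v)+e')\big)$ for $(u,v)$ corresponds to the
direction $\big(-\im(Az^\rho+f^\rho),-\im(Aw+n)\big)$ for $(z^\rho,w)$. The
derivative of $\norm{w_\varepsilon}_2^2$ in this direction is
$2\Imag\dual{n_\varepsilon}{w_\varepsilon}$. By Lemma~\ref{LemmaPhi}~b) and
\eqref{nBounds}, the derivative of $\Psi^\varepsilon$ is therefore at most
\[
\omega^\varepsilon+C_R\big(\norm{w}_X^2+\norm{w}_2^2+\delta\big),
\]
where
\[
\omega^\varepsilon:=2\Imag\dual{n_\varepsilon}{w_\varepsilon}
+2\Imag\int_0^1\!\!\int_Mg(z^\rho_\varepsilon)\,w_\varepsilon^2\df x\df\rho .
\]
We have $|\omega^\varepsilon|\le C_R$. As $\varepsilon\to0$, we have
$n_\varepsilon\to n$ in $L^2$, and $z^\rho_\varepsilon\to z^\rho$,
$w_\varepsilon\to w$ in $L^4$. So \eqref{GaugeIdentity} shows that, for every
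time and every path,
\[
\omega^\varepsilon\to\omega:=2\Imag\dual{e-e'}{w}
-2\Imag\int_0^1\!\!\int_M(G-g)(z^\rho)\,w^2\df x\df\rho .
\]
Since $G-g$ is bounded, $|\omega|\le4R\delta+C\norm{w}_2^2$.

\emph{Step 3: The noise.} By Lemma~\ref{LemmaPhi}~c) and \eqref{UBounds}, the
functional $\Psi^\varepsilon$ satisfies \eqref{ThetaCondition} with
$\Theta=C_R\norm{w}_2^2$. Hence $|\Gen\Psi^\varepsilon(u,v)|\le C_R\norm{w}_2^2$.
Lenglart's inequality \cite{Lenglart} states that
$\E\sup|\Nn|\le3\,\E\langle\Nn\rangle^{1/2}$ for a square integrable martingale
$\Nn$ starting at zero. Together with \eqref{ThetaBounds} and Young's
inequality, it gives
\[
\E\sup_{r\le t\wedge\tau}|\Nn^{\Psi^\varepsilon}(r)|
\le C_R\,\E\Big(\int_0^{t\wedge\tau}\norm{w}_2^4\df r\Big)^{1/2}
\le\frac14\phi(t)+C_R\int_0^t\phi\df r .
\]

\emph{Step 4: Conclusion.} We insert these bounds in \eqref{Ito}, take the
supremum over $[0,t\wedge\tau]$ and the expectation, and use
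\eqref{Equivalence}. Then we let $\varepsilon\to0$, applying dominated
convergence to $\E\int_0^{t\wedge\tau}|\omega^\varepsilon|\df r$. This yields
\begin{equation}\label{BeforeStrichartz}
\frac14\phi(t)\le\frac32\phi(0)+C_R\int_0^t(\phi+\delta)\df r
+C_R\,\E\int_0^{t\wedge\tau}\norm{w}_X^2\df r .
\end{equation}
The process $y=w$ satisfies the equation of Lemma~\ref{LemmaLinear} with
$h=-\im n+\K w$ and $\M=\M^w(\cdot\wedge\tau)$. By \eqref{nBounds} and
\eqref{Isometry},
\[
\E\int_0^{t\wedge\tau}\norm{w}_X^2\df r\le C\phi(0)+C_R\int_0^t(\phi+\delta)\df r .
\]
Thus \eqref{BeforeStrichartz} becomes
$\phi(t)\le C_R\phi(0)+C_R\int_0^t(\phi+\delta)\df r$, and the Gronwall Lemma
gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}~a)]
Estimate \eqref{MainStability} is the case $e=e'=0$, $\delta=0$ of
Proposition~\ref{PropStability}. Now let $u(0)=v(0)$. By
Remark~\ref{RemStopping}~c), we may assume that this initial value is bounded
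in $H^1$. By Remark~\ref{RemStopping}~b) and \eqref{MainStability}, we have
$u=v$ on $[0,\tau\wedge\tau_R(u)\wedge\tau_R(v)]$ for all large $R$. It remains
to let $R\to\infty$.
\end{proof}

\section{Construction of a Strong Solution}\label{SecConstruction}

Proposition~\ref{PropStability} allows us to construct the solution on the
given probability space, without a compactness argument. From now on, constants
may also depend on the admissible mass $\mu$. We will use the elementary
identity
\begin{equation}\label{Antisymmetry}
\Real\dual{f}{-\im h}+\Real\dual{h}{-\im f}=0 .
\end{equation}

\begin{lemma}\label{LemmaEnergyNoise}
Let $u\in H^1$ with $\norm{u}_2\le\mu$. For $j=0,1,2$, $\varepsilon,r\in[0,1]$
and $|l|\le1$, we have
\[
\big|\partial_r^j\norm{\nabla U(rl)u}_2^2\big|
+\big|\partial_r^j\Fhat(e^{-\varepsilon A}U(rl)u)\big|\le C|l|^j\norm{u}_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
The bound for the first term follows from \eqref{UBounds}. Let
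$p^{(k)}=e^{-\varepsilon A}\partial_r^kU(rl)u$. Since
$|F(z)|\le C(1+|z|)|z|$ and $|DF(z)|\le C(1+|z|)$, the second term is at most
\[
C\sum_{k+k'=j}\int_M(1+|p^{(0)}|)\,|p^{(k)}|\,|p^{(k')}|\df x
\le C(1+\mu)\sum_{k+k'=j}\norm{p^{(k)}}_4\norm{p^{(k')}}_4 .
\]
Now we apply \eqref{Sobolev} and \eqref{UBounds}.
\end{proof}

\begin{proposition}\label{PropExistence}
Let $\xi$ be an $\mathcal F_0$-measurable $H^1$-valued random variable with
$\norm{\xi}_2\le\mu$. Then there is a global solution $u$ with $u(0)=\xi$, and
$\norm{u(t)}_2=\norm{\xi}_2$ for all $t$. If $\norm{\xi}_{H^1}\le R_0$, then
\begin{equation}\label{MomentBound}
\E\sup_{t\le T}\norm{u(t)}_{H^1}^4\le C(R_0,T),\qquad T>0 .
\end{equation}
If $\xi$ is deterministic, then $u$ is adapted to the augmented filtration of
$L$ and its law does not depend on the stochastic basis.
\end{proposition}

\begin{proof}
We may assume $\norm{\xi}_{H^1}\le R_0$. The general case follows by patching
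together the solutions on the events $\{k-1\le\norm{\xi}_{H^1}<k\}$.

\emph{Step 1: Approximation.} For $0<\varepsilon\le1$, let
$F^\varepsilon(u):=e^{-\varepsilon A}F(e^{-\varepsilon A}u)$. By \eqref{Heat}
and \eqref{FBounds}, the map $F^\varepsilon:L^2\to H^1$ is Lipschitz on bounded
sets. Take a real $\vartheta\in C_c^\infty(\R)$ with $\vartheta=1$ on
$[0,\mu]$, and consider \eqref{IntegralForm} with
$\vartheta(\norm{u}_2)F^\varepsilon(u)$ in place of $F(u)$. For
$y(t)=e^{\im tA}u(t)$, this is a stochastic differential equation in $H^1$
whose coefficients are globally Lipschitz, uniformly in $t$. Picard iteration
gives a solution $u^\varepsilon$ with $u^\varepsilon(0)=\xi$ and \cadlag\ paths
in $H^1$.

We apply the It\^o formula to $\norm{y}_2^2=\norm{u^\varepsilon}_2^2$. Since
$\dual{F^\varepsilon(u)}{u}$ is real and $U(l)$ is unitary, we get
$\norm{u^\varepsilon(t)}_2=\norm{\xi}_2$. In particular, the cut-off
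$\vartheta$ has no effect.

\emph{Step 2: Uniform bounds.} Let
$\En^\varepsilon(u):=\frac12\norm{\nabla u}_2^2+\Fhat(u_\varepsilon)$. For
$\norm{u}_2\le\mu$, Definition~\ref{DefAdmissible} implies
\[
\En^\varepsilon(u)=\frac12\big(\norm{\nabla u}_2^2-\norm{\nabla u_\varepsilon}_2^2\big)
+\En(u_\varepsilon)\ge c\norm{\nabla u}_2^2-C .
\]
Hence $Y:=\En^\varepsilon(u^\varepsilon)+C'\ge c\norm{u^\varepsilon}_{H^1}^2$
for a constant $C'$ independent of $\varepsilon$. We apply the It\^o formula in
$H^1$ to $\frac12\norm{\nabla y}_2^2=\frac12\norm{\nabla u^\varepsilon}_2^2$,
and \eqref{Ito} to the regular functional $\Fhat(e^{-\varepsilon A}\,\cdot)$.
The drift terms that do not come from the noise are
\[
\Real\dual{Au^\varepsilon}{-\im F^\varepsilon(u^\varepsilon)}\qquad\text{and}\qquad
\Real\dual{F^\varepsilon(u^\varepsilon)}{-\im Au^\varepsilon-\im F^\varepsilon(u^\varepsilon)} .
\]
Their sum vanishes by \eqref{Antisymmetry}. Therefore
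\[
Y(t)=Y(0)+\int_0^t\Gen\En^\varepsilon(u^\varepsilon)\df r+\Nn^{\En^\varepsilon}(t).
\]
By Lemma~\ref{LemmaEnergyNoise}, we have $Y(0)\le C(R_0)$, and
\eqref{ThetaBounds} holds with $\Theta=CY$. We stop at $\tau_R(u^\varepsilon)$,
apply Doob's inequality and the Gronwall Lemma to $\E\sup Y^2$, and let
$R\to\infty$. This proves \eqref{MomentBound} for $u^\varepsilon$, uniformly in
$\varepsilon$.

\emph{Step 3: Convergence.} The process $u^\varepsilon$ is a solution with error
$F^\varepsilon(u^\varepsilon)-F(u^\varepsilon)$. If $\norm{u}_{H^1}\le R$, then
\eqref{Heat} and \eqref{FBounds} give $\norm{F^\varepsilon(u)-F(u)}_2\le C_R$
and
\begin{equation}\label{ErrorBound}
\norm{F^\varepsilon(u)-F(u)}_{H^{-1}}
\le\varepsilon^{1/2}\norm{F(u_\varepsilon)}_2+C_R\norm{u_\varepsilon-u}_2
\le C_R\,\varepsilon^{1/2}.
\end{equation}
Let $R\ge R_0$ and $\tau=\tau_R(u^\varepsilon)\wedge\tau_R(u^{\varepsilon'})$.
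For small $\varepsilon'<\varepsilon$, Proposition~\ref{PropStability} and
Step~2 yield
\[
\E\sup_{t\le T\wedge\tau}\norm{u^\varepsilon(t)-u^{\varepsilon'}(t)}_2^2
\le C_Re^{C_RT}\varepsilon^{1/2},\qquad\Prob(\tau<T)\le\frac{C(R_0,T)}{R^4}.
\]
So $u^\varepsilon$ converges in probability, in $L^2$ and locally uniformly in
time, to an adapted process $u$ with \cadlag\ paths in $L^2$. The limit has
constant $L^2$-norm, and it satisfies \eqref{MomentBound} by Fatou's Lemma.

The nonlinear terms converge in $H^{-1}$ by \eqref{ErrorBound} and
\eqref{FBounds}, and the linear terms converge in $H^{-2}$, in probability and
locally uniformly in time. The stochastic integrals converge by
\eqref{Isometry} and bounded convergence. Thus $u$ satisfies
\eqref{IntegralForm}. The last two assertions hold for the Picard iterates,
hence for $u^\varepsilon$, and hence for $u$.
\end{proof}

\section{Energy Balance and Continuous Dependence}\label{SecEnergy}

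So far, the paths are only weakly \cadlag\ in $H^1$. To improve this, we show
that no energy is lost to high frequencies. The commutator estimate below is
modelled on the one of Constantin, E and Titi \cite{CET} for the Euler
equations, and on its heat flow version due to Isett and Oh \cite{IO}.

\begin{proposition}\label{PropEnergy}
Let $u$ be a global solution. Then almost surely
\begin{equation}\label{EnergyBalance}
\En(u(t))=\En(u(0))+\int_0^t\Gen\En(u)\df r+\Nn^{\En}(t),\qquad t\ge0,
\end{equation}
and the paths of $u$ are \cadlag\ in $H^1$.
\end{proposition}

\begin{proof}
By Remark~\ref{RemStopping}, it suffices to argue up to a bounded stopping time
$\tau$ such that $\norm{u}_{H^1}\le R$ on $[0,\tau]$.

\emph{Step 1.} We apply Lemma~\ref{LemmaLinear} to $y=(1+A)^{1/2}u$. The
corresponding process $h=(1+A)^{1/2}(-\im F(u)+\K u)$ is bounded in $H^{-1}$,
and the martingale is controlled by \eqref{Isometry} with $k=1$. Hence
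\begin{equation}\label{GradientX}
\E\int_0^\tau\!\!\int_0^1s^{-1/2}\norm{y_s}_4^2\df s\df r<\infty .
\end{equation}
Moreover, $\norm{\nabla u_s}_4\le C\norm{y_s}_4$. Indeed, $\nabla(1+A)^{-1/2}$
is a pseudodifferential operator of order zero by \cite{Seeley}, and so it is
bounded on $L^4$.

\emph{Step 2.} We apply \eqref{Ito} to the regular functional
$\Psi(u)=\En(u_\varepsilon)$ and let $\varepsilon\to0$. The energy is of class
$C^2$ on $H^1$, with derivatives bounded on bounded sets, and
$e^{-\varepsilon A}\to1$ strongly on $H^1$. So for $j=0,1,2$, the quantities
$\partial_r^j\Psi(U(rl)u)$ are bounded by $C_R|l|^j$ and converge to
$\partial_r^j\En(U(rl)u)$. By dominated convergence and Doob's inequality, the
terms containing $\Gen\Psi$ and $\Nn^\Psi$ converge to those in
\eqref{EnergyBalance}, in probability and uniformly on $[0,\tau]$.

By \eqref{Antisymmetry}, the remaining drift is
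\begin{multline}\label{Flux}
\Real\dual{Au_\varepsilon+F(u_\varepsilon)}{-\im Au_\varepsilon-\im e^{-\varepsilon A}F(u)}\\
=\Real\dual{Au_\varepsilon}{-\im\big(e^{-\varepsilon A}F(u)-F(u_\varepsilon)\big)}
+\Real\dual{F(u_\varepsilon)}{-\im e^{-\varepsilon A}F(u)} .
\end{multline}
We claim that it tends to zero in $L^1$ on $\{(\omega,r):r\le\tau(\omega)\}$.
This will prove \eqref{EnergyBalance}.

The last term of \eqref{Flux} is bounded and tends to
$\Real\dual{F(u)}{-\im F(u)}=0$. In the other term, we split $F=F_0+F_1$ with
$F_0=\chi F$. The derivative of $F_0$ is bounded and continuous, so
$u\mapsto F_0(u)$ is continuous on $H^1$ and bounded on bounded sets. Hence
$e^{-\varepsilon A}F_0(u)-F_0(u_\varepsilon)$ tends to zero boundedly in $H^1$,
while $Au_\varepsilon$ is bounded in $H^{-1}$.

The function $F_1$ is of class $C^3$ and $D^2F_1$ is bounded. For
$0<s<\varepsilon$, the chain rule gives
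\[
\frac{\mathrm d}{\mathrm ds}\,e^{-(\varepsilon-s)A}F_1(u_s)
=-e^{-(\varepsilon-s)A}\operatorname{tr}D^2F_1(u_s)[\nabla u_s,\nabla u_s],
\]
where the trace is taken with respect to the metric. Therefore
\[
\norm{e^{-\varepsilon A}F_1(u)-F_1(u_\varepsilon)}_2\le C\int_0^\varepsilon\norm{y_s}_4^2\df s .
\]
Since $\norm{Au_\varepsilon}_2\le CR\varepsilon^{-1/2}$, the contribution of
$F_1$ to \eqref{Flux} is at most
$CR\int_0^\varepsilon s^{-1/2}\norm{y_s}_4^2\df s$. This tends to zero in $L^1$
by \eqref{GradientX}, and the claim is proved.

\emph{Step 3.} By \eqref{EnergyBalance}, the function $t\mapsto\En(u(t))$ is
\cadlag. It can only jump at an atom $(t,l)$ of $\eta$, and there its jump is
\[
\En(U(l)u(t-))-\En(u(t-))=\En(u(t))-\En(u(t-)).
\]
Here $u(t-)$ is the left limit in $L^2$. Consequently,
$\lim_{r\uparrow t}\En(u(r))=\En(u(t-))$ for all $t>0$. On the ball of radius
$R$ in $H^1$, we have
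\begin{equation}\label{FhatLipschitz}
|\Fhat(u)-\Fhat(v)|\le C_R\norm{u-v}_2 .
\end{equation}
So $\norm{u(r)}_{H^1}$ tends to $\norm{u(t)}_{H^1}$ as $r\downarrow t$, and to
$\norm{u(t-)}_{H^1}$ as $r\uparrow t$. The corresponding limits of $u(r)$ exist
weakly in $H^1$, and therefore they are strong.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}~b) and c)]
Part b) follows from Propositions~\ref{PropExistence} and \ref{PropEnergy}. For
c), let $w^n=u^n-u$. The bound \eqref{MomentBound} is uniform in $n$. With
\eqref{MainStability} and the stopping times $\tau_R(u^n)\wedge\tau_R(u)$, it
implies
\begin{equation}\label{L2Convergence}
\sup_{t\le T}\norm{w^n(t)}_2\to0\quad\text{in probability.}
\end{equation}
In particular, for each $t$, we have $w^n(t)\to0$ strongly in $L^2(\Omega;L^2)$
and weakly in $L^2(\Omega;H^1)$.

\emph{Step 1.} We write $\Gen\En=Q+\Gen\Fhat$, where
$Q=\Gen(\frac12\norm{\nabla\cdot}_2^2)$ is a bounded real quadratic form on
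$H^1$. A sequence that is bounded in $H^1$ and converges in $L^2$ also converges
in $L^3$, and so do its images under $\partial_r^jU(rl)$. Hence $\Fhat$ and
$\Gen\Fhat$ converge along such a sequence. By Lemma~\ref{LemmaEnergyNoise},
both functionals are bounded by $C\norm{\cdot}_{H^1}^2$ on the set
$\{\norm{\cdot}_2\le\mu\}$. So \eqref{MomentBound}, \eqref{L2Convergence} and
Vitali's Theorem give, for each $t$,
\[
\E\Fhat(u^n(t))\to\E\Fhat(u(t)),\qquad\E\Gen\Fhat(u^n(t))\to\E\Gen\Fhat(u(t)).
\]
By weak convergence, $\E Q(u^n(t))-\E Q(u(t))-\E Q(w^n(t))\to0$. The same holds
with $\norm{\nabla\cdot}_2^2$ in place of $Q$.

By \eqref{ThetaBounds} and \eqref{MomentBound}, $\Nn^\En$ is a true martingale.
We take expectations in \eqref{EnergyBalance} for $u^n$ and for $u$, and
subtract. By Fatou's Lemma, the bounded function
$\phi(t)=\limsup_n\E\norm{w^n(t)}_{H^1}^2$ satisfies
$\phi(t)\le C\int_0^t\phi\df r$ on $[0,T]$. Thus $\phi=0$, and $u^n\to u$ in
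$L^2(\Omega\times(0,T);H^1)$.

\emph{Step 2.} By Step~1, the integrands in \eqref{EnergyBalance} for $u^n$
converge in measure to those for $u$. Up to $\tau_R(u^n)\wedge\tau_R(u)$, they
are dominated through \eqref{ThetaCondition} with $\Theta=C_R$. Doob's
inequality and \eqref{MomentBound} now show that
$\sup_{t\le T}|\En(u^n(t))-\En(u(t))|\to0$ in probability. By
\eqref{FhatLipschitz} and \eqref{L2Convergence}, the same is true for
$\norm{\cdot}_{H^1}^2$ in place of $\En$. Finally, for every $\varepsilon>0$,
\[
\norm{w^n}_{H^1}^2\le\norm{u^n}_{H^1}^2-\norm{u}_{H^1}^2
+2\norm{w^n}_2\norm{u_\varepsilon}_{H^2}+2\norm{w^n}_{H^1}\norm{u-u_\varepsilon}_{H^1}.
\]
The first three terms together tend to zero in probability, uniformly on
$[0,T]$. Since $u$ is \cadlag\ in $H^1$, the set $u([0,T])$ is relatively
compact in $H^1$. Hence $\sup_{t\le T}\norm{u-u_\varepsilon}_{H^1}\to0$ almost
surely as $\varepsilon\to0$. We let first $n\to\infty$ and then
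$\varepsilon\to0$, and obtain c).
\end{proof}

\appendix
\section{Failure of the Stability Estimate in Dimensions Six and Higher}

The following observation adapts the instability mechanism of Burq, G\'erard and
Tzvetkov \cite{BGT02} to the estimate \eqref{MainStability}. It is not used in
the proofs above.

\begin{proposition}
Let $d\ge6$, $1<\alpha<1+\frac4{d-2}$ and $F(u)=|u|^{\alpha-1}u$. There is $R>0$
with the following property. For all $T,\Lambda>0$, there are solutions $u,v$
of $\im\partial_tu+\Delta u=F(u)$ on the sphere $S^d$, bounded by $R$ in $H^1$,
and a time $t\in(0,T]$ such that
$\norm{u(t)-v(t)}_2>\Lambda\norm{u(0)-v(0)}_2$.
\end{proposition}

\begin{proof}
Consider the functions on $S^d$ that are multiplied by $e^{\im k\theta}$ under
the rotation by $\theta$ in the $(x_1,x_2)$-plane. This class is preserved by
$-\Delta$ and by $F$. On it, the lowest eigenvalue $\lambda_k=k(k+d-1)$ of
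$-\Delta$ is simple, and the next one exceeds $\lambda_k+2k$. The normalized
eigenfunction $\varphi_k$ is a multiple of $(x_1+\im x_2)^k$, and
$\norm{\varphi_k}_p\approx k^{(d-1)(\frac14-\frac1{2p})}$. Hence
\[
\gamma_k:=k^{1-\alpha}\norm{\varphi_k}_{\alpha+1}^{\alpha+1}\approx k^{(\alpha-1)(d-5)/4}
\]
satisfies $\gamma_k\to\infty$ and $\gamma_k/k\to0$.

Let $a\in[\frac12,1]$. The Galerkin method within this class gives a solution
with initial value $a\varphi_k/k$, constant mass, and energy at most the
initial energy. It is bounded in $H^1$ uniformly in $k$ and $a$. We write it as
$(c(t)\varphi_k+q(t))/k$ with $q\perp\varphi_k$. Then
\[
|c|^2+\norm{q}_2^2=a^2,\qquad2k\norm{q}_2^2\le\gamma_k ,
\]
so $\norm{q}_2\to0$ uniformly in $t$ as $k\to\infty$. Since $\alpha<2$,
H\"older's inequality yields
\begin{align*}
k^{1-\alpha}\big|\dual{F(c\varphi_k+q)-F(c\varphi_k)}{\varphi_k}\big|
&\le Ck^{1-\alpha}\big(\norm{\varphi_k}_{2\alpha}^\alpha\norm{q}_2
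+\norm{\varphi_k}_{2/(2-\alpha)}\norm{q}_2^\alpha\big)\\
&=o(\gamma_k).
\end{align*}
Thus $\im c'=(\lambda_k+\gamma_ka^{\alpha-1})c+o(\gamma_k)$, and
\[
c(t)=a\,e^{-\im t(\lambda_k+\gamma_ka^{\alpha-1})}+t\,o(\gamma_k).
\]
Let $u$ and $v$ be the solutions with parameters $1$ and $a<1$. At the time
$t_k=\pi/(\gamma_k(1-a^{\alpha-1}))$, their phases are opposite, and so
\[
\frac{\norm{u(t_k)-v(t_k)}_2}{\norm{u(0)-v(0)}_2}\ge\frac{1+a-o(1)}{1-a}.
\]
Since $t_k\to0$, it suffices to choose $a$ close to $1$ and then $k$ large.
\end{proof}

\end{document}
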